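\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{Nonperturbative Extension of Renormalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is shown that the dressed scheme for nonrenormalizable interactions can be
made exact. For any polynomial interaction of massive scalar and Dirac fields
whose purely bosonic part is bounded below, finitely many renormalization
conditions are imposed on the full self-energies. It is proven that at weak
coupling they are satisfied by finite bilinear counterterms, and that the
resulting four-dimensional Euclidean theory exists without ultraviolet or
volume cutoff. Except in degenerate cases no new continuous parameter is
needed. If every vertex contains fermions, the dressed perturbation series
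converges. As in any scheme with improved propagators, positivity of the
metric is lost. The mechanism is illustrated by the one-loop equation of the
pseudovector $\pi$-nucleon interaction, which for massless pions is shown to
have a unique solution at every coupling.
\end{abstract}
\maketitle

Effective field theory accommodates a nonrenormalizable interaction (NRI) at
the price of infinitely many counterterms \cite{weinberg}. Whether a finite
number can suffice is an old question. Wu, Yao and Yao \cite{wyy} proposed to
expand in propagators dressed with a regularized self-energy (dressed scheme,
DS) rather than in free ones. The self-energy of an NRI grows faster than the
free kinetic term, and they concluded from power counting that every NRI is
renormalizable in a suitable DS.

Two things are missing from this argument. First, power counting does not tell
whether the dressed diagrams exist. For $\phi^6$, for instance, the five-line
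self-energy has a spectral density $\rho(s)\sim s^3$. After the four necessary
subtractions it is a cubic polynomial in the Euclidean $k^2$ minus
$(k^2)^4\int ds\,\rho(s)/[s^4(s+k^2)]$. It therefore behaves as $-k^6\ln k^2$
whatever the subtraction constants are, and a dressed propagator which is
positive at $k=0$ has a pole on the path of integration. Second, the
self-energy should be computed with the propagator that it produces. In
\cite{wyy} this was examined numerically for one model at one loop, and the
general existence problem was left open.

Other approaches are perturbative or are restricted to special models.
Higher-derivative kinetic terms have long been known to improve power counting
\cite{pu,lw} (see \cite{abe} for a recent four-fermion example), but their
coefficients are new free parameters. The $1/N$ expansion renormalizes certain
NRIs \cite{parisi}, and there are rigorous constructions of four-fermion models
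below four dimensions \cite{gk,calan}. In four dimensions such models have
recently been renormalized at leading order in $1/N$, with two additional
couplings \cite{cl}. Scalar theories with specially designed
momentum-dependent vertices can be ghost free and finite to all orders
\cite{cc}. Finiteness of the diagrams, however, does not by itself keep a
theory under perturbative control \cite{wagner}. The idea closest to ours is
that an NRI may cut off its own divergences at a scale which is nonanalytic in
the coupling. It goes back to Lee \cite{lee} and to Arbuzov and Filippov
\cite{af}, who used partial summations.

In this letter we prove that this mechanism operates for the complete,
untruncated self-energy of a general polynomial interaction in four
dimensions. This gives a DS which is self-consistent, contains no infinite
counterterm and is defined beyond perturbation theory.

We use the Euclidean metric and hermitian $\gamma$ matrices. Put
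$e_j(k)=(k^2)^{j/2}$ for even $j$ and $e_j(k)=i\sla{k}(k^2)^{(j-1)/2}$ for odd
$j$, where odd $j$ occurs only for Dirac fields. The free inverse propagator
$(G^0)^{-1}$ is $e_2+m^2$ for a scalar and $e_1+M$ for a Dirac field. We denote
its order by $\delta=2$ or $1$. For an even integer $\nu$ we include in the
action the bilinear counterterm
\begin{equation}
\Sigma_d(k)=\sum_{j=0}^{J}z_je_j(k),\qquad J=\delta+\nu ,\label{ct}
\end{equation}
and write the dressed propagator $G_d$ and the exact propagator $G$ as
\begin{equation}
G_d^{-1}=(G^0)^{-1}+\Sigma_d,\qquad G^{-1}=G_d^{-1}+\Sigma_r .\label{ds}
\end{equation}
Here $\Sigma_r$ is the full self-energy generated by the interaction $gV$ with
lines $G_d$, and $\Sigma_d+\Sigma_r$ is the renormalized self-energy. Let
$\Sigma_{r,j}$ be the coefficient of $e_j$ in the Taylor series of $\Sigma_r$
at $k=0$. The renormalization conditions are
\begin{equation}
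z_j+\Sigma_{r,j}(z)=0\quad(j<J),\qquad z_J+\Sigma_{r,J}(z)=\lambda g^2 .
\label{rc}
\end{equation}
We are mainly interested in $\lambda=0$. The exact inverse propagator then
agrees with the free one through order $k^J$, and nothing is put in by hand
except the integer $\nu$. Since $\Sigma_r$ depends on $z$ through $G_d$,
Eq.~(\ref{rc}) is a nonlinear self-consistency problem.

Consider first the pseudovector $\pi$-N interaction (PVI),
$gV=if\bar\psi\gamma_\mu\gamma_5\vec\tau\cdot(\partial_\mu\vec\phi)\psi$, in
the one-loop approximation with a free pion propagator. We take $\nu=2$, which
gives the counterterms of \cite{wyy}, and $\lambda=0$. Unlike \cite{wyy}, we
subtract at zero momentum and, in this example only, take the pion to be
massless. Write $G(k)=-i\sla{k}\sigma_V(k^2)+\sigma_S(k^2)$. With $q=p-k$ the
self-consistent one-loop self-energy is
\begin{equation}
\Sigma_r(p)=3f^2\!\int\!\frac{d^4k}{(2\pi)^4}
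\frac{\sla{q}\gamma_5G(k)\sla{q}\gamma_5}{q^2}
=-3f^2\!\int\!\frac{d^4k}{(2\pi)^4}
\Big[i\sigma_V\Big(\frac{2(q\cdot k)\sla{q}}{q^2}-\sla{k}\Big)+\sigma_S\Big],
\label{pv}
\end{equation}
where $|k|$ is temporarily cut off. The scalar part does not depend on $p$, so
Eq.~(\ref{rc}) gives $G^{-1}(p)=i\sla{p}A(p^2)+M$. The $\sla{k}$ term
integrates to zero.

For the remaining term we use the angular integration familiar from rainbow
equations \cite{rw}. With $x=p^2$ and $y=k^2$ one has
$4(q\cdot k)(q\cdot p)=(x-y)^2-q^4$, and the angular averages of $q^2$ and
$1/q^2$ are $x+y$ and $1/\max(x,y)$. The coefficient of $i\sla{p}$ in
Eq.~(\ref{pv}) is therefore
\begin{equation}
u\int_0^xdy\,y\sigma_V\Big(\frac{3y}{x}-\frac{y^2}{x^2}\Big)
+u\int_{y>x}dy\,y\sigma_V\Big(3-\frac xy\Big),\qquad u=\frac{3f^2}{32\pi^2}.
\end{equation}
Eq.~(\ref{rc}) subtracts $3-x/y$ from the kernel for all $y$. The cutoff drops
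out and we obtain a Volterra equation with a positive kernel,
\begin{equation}
A(x)=1+ux\int_0^xdy\Big(1-\frac yx\Big)^3\sigma_V(y),\qquad
\sigma_V=\frac{A}{yA^2+M^2}.\label{volt}
\end{equation}

Since $|\partial\sigma_V/\partial A|\le M^{-2}$, successive iterates on any
interval $[0,X]$ differ by at most a constant times $(uX^2/M^2)^n/n!$. Hence,
for every $f$, Eq.~(\ref{volt}) has exactly one continuous solution, iteration
from $A=1$ converges to it, and $A\ge1$. Moreover $(A-1)/x$ is positive and
increasing, so that $\sigma_V\le1/(yA)$ is integrable at infinity. By monotone
convergence
\begin{equation}
\lim_{x\to\infty}\frac{A(x)}x=u\int_0^\infty\sigma_V\,dy=z_3<\infty .
\end{equation}
Thus $G\sim k^{-3}$ without a logarithm. The counterterm $z_3$, which diverges
in ordinary perturbation theory, has become finite.

Its size at weak coupling is found as follows. Set $M=1$, $\ell=\ln(1/u)$ and
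$Y=1/(u\ell^2)$. From $\sigma_V\le\min(1/(2\sqrt y),1/y)$ we get
$A\le1+(1+\ell)/\ell^2$ on $[0,Y]$. The integrals of $\sigma_V$ up to $Y/2$ and
up to $Y$ are therefore both $\ell[1+o(1)]$. For $y\ge Y$, Eq.~(\ref{volt})
then gives $A\ge1+u\ell y/10$, so that
$\int_Y^\infty\sigma_Vdy\le\ln(1+10\ell)$. Consequently
\begin{equation}
z_3=\frac{3f^2}{32\pi^2}\ln\frac1{f^2M^2}\,[1+o(1)],\qquad f\to0 .
\end{equation}
At the momentum $z_3^{-1/2}$ where the dressing sets in, the squared
dimensionless coupling $f^2/z_3$ is small, but only logarithmically. We shall
see that further renormalization conditions turn the logarithm into a power,
which is enough to control all orders.

Let us now turn to the general case. Consider finitely many real scalar and
Dirac fields $\Phi$ with positive masses. Let $V$ be the Euclidean form of a
hermitian, Lorentz invariant polynomial interaction which conserves the total
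fermion number. Each monomial of $V$ has between $3$ and $N$ fields and at most
$D$ derivatives. Let $U$ be the part of $V$ without fermions. We assume that
${\rm Re}\,U$ is bounded below as a polynomial in the real variables
$\partial^\beta\phi$. No sign condition is imposed on $V-U$.

The fields are grouped into species $\kappa$ of equal spin and mass, such as
isospin multiplets, each with its own $z_{\kappa j}$ and $\lambda_\kappa$. We
often omit the index $\kappa$. In Eq.~(\ref{rc}), $\Sigma_r$ is understood as
the average of its diagonal elements over the species, with terms containing
$\gamma_5$ dropped. If symmetries exclude mixing and parity violation, as for
PVI, this is the whole self-energy. Otherwise the other elements, which will be
finite, are left unsubtracted.

Let $O_\kappa$ be the source of species $\kappa$, i.e.\ the functional
derivative of $\int V$ with respect to $\phi$ or $\bar\psi$, and let
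$O^{\rm top}_\kappa$ be its part of highest degree. We call $\kappa$
\emph{active} if $O^{\rm top}_\kappa$ does not vanish as a normal-ordered
operator in the free fields. Both species of PVI are active, since the
divergence of the free axial current is proportional to
$M\bar\psi\gamma_5\vec\tau\psi$. So are the fields in $(\bar\psi\psi)^2$,
$\bar\psi\psi\phi^n$ and $\phi^6$. We fix $\lambda_\kappa\ge0$ and require
$\lambda_\kappa>0$ only for species that are not active. Finally we put
\begin{equation}
c=5N+D+3,\qquad L=cN+1,\label{cL}
\end{equation}
and choose any $\nu\ge10L$ with $\nu\equiv2\pmod 4$.

Our main result is the following. \emph{There is a $g_0>0$ such that for every
$0<g<g_0$ there are finite real numbers $z_{\kappa j}$ with these properties.}
\begin{enumerate}
\item[(i)] \emph{The connected Green functions of the theory with interaction
$gV$ and counterterms (\ref{ct}) exist without ultraviolet cutoff in infinite
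volume. They are Euclidean invariant and decay exponentially, and the exact
self-energies satisfy Eq.~(\ref{rc}).}
\item[(ii)] \emph{$G_d$ has no pole at real $k$ and falls off as $|k|^{-J}$,
and $G=[1+O(g^{3/5})]G_d$ uniformly in real $k$. As $g\to0$,
$G(k)\to G^0(k)$. The amputated connected $N$-point function, smeared with
fixed test functions, equals the $N$-point vertex of $gV$ up to $O(g^{8/5})$,
so the interaction survives.}
\item[(iii)] \emph{If $U=0$, the expansion of every smeared connected function
in diagrams with lines $G_d$ converges to the exact function. The sum of the
diagrams with $n$ vertices is bounded by $K(Kg^{4/5})^n$.}
\end{enumerate}

Here and below $K$ denotes constants that may change from line to line. They
may depend on $V$, the masses, $\lambda_\kappa$, $\nu$ and the Green function
considered, but never on $g$, $z$ or the volume. We introduce the large number
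\begin{equation}
\Lambda=g^{-2/\nu},\qquad\text{so that}\qquad g\le\Lambda^{-5L}.\label{Lam}
\end{equation}
The proof rests on the fact that loops cost powers of $\Lambda$ which do not
depend on $\nu$. It has four steps. We derive some spectral sums for free
fields, estimate $G_d$ on a convex set of counterterms, construct the exact
theory on that set, and solve Eq.~(\ref{rc}) by a fixed point argument.

The first step involves only free fields. Let $t$ stand for the
self-contractions $\partial^\beta G_d(x=0)$. Define $O_\kappa[t]$ by summing
over all ways, including none, of contracting pairs of fields in $O_\kappa$
with $t$, and discarding terms of degree less than two. A contraction replaces
two fields by an invariant tensor with a real coefficient. Hence, whatever $z$
is, $O_\kappa[t]$ lies in a fixed finite-dimensional real space $E_\kappa$ of
hermitian scalar polynomials, or of spinor polynomials.

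Regard $O\in E_\kappa$ as normal ordered in the free fields. For $x\ne0$ its
two-point function, averaged as above, has the K\"all\'en-Lehmann form
\cite{lehmann,weinberg}
\begin{equation}
\jb{O(x)O(0)}=\int d\rho(s)\Delta_s(x),\qquad
\jb{O(x)\bar O(0)}=\int[d\rho'(s)-d\rho(s)\sla{\partial}\,]\Delta_s(x)
\label{KL}
\end{equation}
in the two cases. Here $\Delta_s$ is the Fourier transform of $1/(k^2+s)$,
$\rho\ge0$ is supported away from $s=0$, and $|\rho'|\le\sqrt s\,\rho$. The
measure $\rho$ is zero only if $O$ vanishes as an operator. Put
\begin{equation}
\mu_j(O)=\int d\rho(s)\,s^{-(j+\delta)/2},\qquad 3L\le j\le J .
\end{equation}
Up to a constant this is the integral of $|x|^j$ times the modulus of the
$\rho$ term in Eq.~(\ref{KL}). It is finite, because the left-hand sides are
$O(|x|^{-4N-2D})$ at the origin, $4N+2D\le L$, and they decay exponentially.

The $\mu_j$ are nonnegative quadratic forms on $E_\kappa$ with the common null
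space $\{\rho=0\}$. Since $E_\kappa$ is finite dimensional, they are equivalent.
Furthermore, normal-ordered terms of different degree are orthogonal, and
contractions do not change $O^{\rm top}_\kappa$. There are therefore constants
$c_0,c_1>0$, independent of $t$, such that
\begin{equation}
\lambda_\kappa+\mu_J(O_\kappa[t])\ge2c_0,\qquad
\mu_j(O_\kappa[t])\le c_1\,\mu_J(O_\kappa[t]).\label{mu}
\end{equation}

Now expand $1/(k^2+s)$ in powers of $k^2$. For $j\ge3L$ the coefficient of
$e_j$ in the Fourier transform of Eq.~(\ref{KL}) is given by a convergent
moment in $x$, and its modulus is at most $\mu_j$. For $j=J$ it equals
\begin{equation}
(-1)^{1+\nu/2}\mu_J=+\mu_J\label{sign}
\end{equation}
for scalars and spinors alike. This sign is the reason for taking
$\nu\equiv2\pmod4$. The $\phi^6$ example above has $\nu=4$.

In the second step we restrict $z$ to the compact convex set $\mathcal B$
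defined, for each species, by
\begin{equation}
\begin{gathered}
c_0g^2\le z_J\le g^2\Lambda^L,\qquad
|z_j|\le(2c_1+1)z_J\quad(3L\le j<J),\\
|z_j|\le g\Lambda^L\quad(j<3L).
\end{gathered}\label{box}
\end{equation}
Let $\jb{k}=(1+|k|^2)^{1/2}$, $v=z_J^{1/\nu}\jb{k}$ and
$\omega=\jb{k}^\delta(1+v^\nu)$. We shall use
\begin{equation}
(K\Lambda)^{-1}\le z_J^{1/\nu}\le\Lambda^{-1/2},\qquad
v^r\le1+v^\nu\quad(0\le r\le\nu).\label{elem}
\end{equation}

Consider complex $k$ in the cone $|{\rm Im}\,k|\le a\jb{{\rm Re}\,k}$. The
denominator of $[(G^0)^{-1}+z_Je_J]^{-1}$ is $k^2[1+z_J(k^2)^{\nu/2}]+m^2$ or
$k^2[1+z_J(k^2)^{\nu/2}]^2+M^2$. Both are polynomials in $k^2$ with positive
coefficients. For small $|k|$ the mass term dominates. Elsewhere in the cone
every monomial has argument less than $\pi/3$, provided $a$ is small enough,
depending only on $\nu$ and the masses. This inverse is therefore bounded by
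$K/\omega$. For the rest of the counterterm, Eqs.~(\ref{box}) and (\ref{elem})
with $r=\nu-1$ and $r=3L$ give
\begin{equation}
\|\Sigma_d-z_Je_J\|/\omega\le Kz_J^{1/\nu}+Kg\Lambda^{4L},
\end{equation}
which tends to zero with $g$.

Thus for small $g$ the propagator $G_d$ is analytic in the cone, and for
scalars it is positive at real $k$. Using $G_d-G^0=-G^0\Sigma_dG_d$ we obtain
in the cone
\begin{subequations}
\begin{align}
\|G_d(k)\|&\le K/\omega\le K(\Lambda/\jb{k})^r\qquad(0\le r\le\nu),\label{Gd}\\
\|G_d(k)-G^0(k)\|&\le Kv^{2L}+Kg\Lambda^{4L}\le K\Lambda^{-L}\jb{k}^{2L}.
\end{align}
\end{subequations}
If a function is analytic and bounded by $\jb{k}^n$ in the cone, its Fourier
transform at $x\neq0$ is at most $K|x|^{-4-n}e^{-a|x|/2}$. This is seen by
moving the contour to $k+ia\jb{k}x/|x|$, with a Gaussian convergence factor
that is removed afterwards. Hence, for $|\beta|\le2D$,
\begin{subequations}\label{xb}
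\begin{align}
\|\partial^\beta G_d(x)\|+\|\partial^\beta G^0(x)\|
&\le K|x|^{-4-|\beta|}e^{-a|x|/2},\\
\|\partial^\beta(G_d-G^0)(x)\|
&\le K\Lambda^{-L}|x|^{-4-|\beta|-2L}e^{-a|x|/2},\\
\|\partial^\beta G_d(x)\|&\le K\Lambda^{5+|\beta|}.\label{tad}
\end{align}
\end{subequations}
The last line is Eq.~(\ref{Gd}) with $r=5+|\beta|$. In particular, every
diagram of the DS is finite.

The third step is the construction of the theory for fixed $z\in\mathcal B$.
Here the coefficient of $V$ is treated as an independent variable $g'$. For a
volume cutoff $0\le h(x)\le1$ of compact support define
\begin{equation}
e^{-W(\eta)}=\Big\langle\exp\Big[-g'\!\int d^4x\,h\,V(\Phi+\eta)\Big]
\Big\rangle,\qquad \hat g=g'\Lambda^{cN},\label{W}
\end{equation}
where the average is Gaussian with covariance $G_d$. The $n$th derivative $W_n$
at $\eta=0$ gives the connected function with the external lines $G_d$ removed.

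We claim that there is a $\hat g_0>0$, independent of $g$ and $z$, such that
for $0\le\hat g\le\hat g_0$ each $W_n$ has a limit as $h\to1$. The limit is
Euclidean invariant, continuous in $z$, and obeys
\begin{equation}
|\partial_{\hat g}^{\,l}W_n(\eta_1,\dots,\eta_n)|
\le K_{l,n}\,e^{-aR/4}\prod_i\|\eta_i\|_{C^c}.\label{claim}
\end{equation}
Here each $\eta_i$ is supported in a ball of radius $2$, and $R$ is the largest
distance between these balls. If $U=0$, the same holds in the complex disc
$|\hat g|\le\hat g_0$, where $W_n$ is analytic. We use a cluster expansion of
standard type \cite{riv}. What needs care is the uniformity in $\Lambda$ and
the terms of $V-U$, which may have any sign and any degree in $\phi$.

Divide space into unit cubes $Q$, labeled by their centers. For each component
$\partial^\beta\Phi$ with $|\beta|\le D$, multiply by a smooth function equal to
$1$ on $Q$ and supported in the concentric cube of side $2$. Expand the product
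there in sines and cosines. On $Q$ the component is then a sum of modes
$\xi_{Q\alpha}$ times functions bounded by $1$. The label $\alpha$ comprises a
wave vector $n\in\mathbb Z^4$ and an index with finitely many values. Put
$w_\alpha=\jb{n}^{-5N}$, so that $\sum_\alpha w_\alpha^{1/N}<\infty$.

Each mode is $\Phi$ smeared with a test function. By partial integration, the
Fourier transform of this test function, translated to the origin, is at most
$Kw_\alpha\jb{k}^{5N+D}$ for $|{\rm Im}\,k|\le a$. By Eq.~(\ref{Gd}) with
$r=2c$, the momentum integrand of $\jb{\xi_{Q\alpha}\xi_{Q'\alpha'}}$ is thus
$e^{ik(Q-Q')}$ times a function bounded by
$K\Lambda^{2c}w_\alpha w_{\alpha'}\jb{k}^{-6}$. We shift the contour and divide
all modes by $K\Lambda^c$. The rescaled modes satisfy
\begin{equation}
|\jb{\xi_{Q\alpha}\xi_{Q'\alpha'}}|\le w_\alpha w_{\alpha'}e^{-a|Q-Q'|}.
\label{cov}
\end{equation}
For fermions, assigning a factor $\|G_d(k)\|^{1/2}$ to each side writes the
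same integral as a scalar product of two vectors with norms at most $w_\alpha$
and $w_{\alpha'}$. By Gram's inequality, the average of a product of fermion
modes is bounded by the product of their $w_\alpha$.

For bosons let $B_Q=\sum_\alpha|\xi_{Q\alpha}|$. On a finite set $X$ of cubes
the variables $y_{Q\alpha}=\xi_{Q\alpha}/\sqrt{w_\alpha}$ have, by
Eq.~(\ref{cov}), a covariance with norm at most $K$ and trace at most $K|X|$.
Also $B_Q^2\le K\sum_\alpha y_{Q\alpha}^2$. Gaussian integration then shows
that for some fixed $\varepsilon>0$
\begin{equation}
\Big\langle\exp\Big(2\varepsilon\sum_{Q\in X}B_Q^2\Big)\Big\rangle\le2^{|X|}.
\label{gauss}
\end{equation}
Eqs.~(\ref{cov}), (\ref{gauss}) and the Gram bound persist if the covariance is
multiplied entrywise by a positive semidefinite matrix $\tau_{QQ'}$ with unit
diagonal, since such a matrix consists of scalar products of unit vectors.

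In the rescaled modes, $g'\int_QhV=\hat g\hat V_Q$, where the coefficients of
the monomials in $\hat V_Q$ are bounded by $K$. Let $F=\sum_IF_I\xi^I$ be a
function of the modes of one cube, where $\xi^I$ runs over products of distinct
fermion modes and $F_I$ depends on the boson modes. For fixed boson modes
define
\begin{equation}
\|F\|=\sum_I|F_I|\prod_{\alpha\in I}w_\alpha,\qquad
\|F\|_r=\sum_{\alpha_1\dots\alpha_r}w_{\alpha_1}\cdots w_{\alpha_r}
\|\partial_{\alpha_1}\cdots\partial_{\alpha_r}F\|,
\end{equation}
and $\tn{F}=\sum_r\|F\|_r/r!$. By Leibniz' rule $\tn{FF'}\le\tn{F}\,\tn{F'}$.
A boson field has $\tn{\cdot}\le K(1+B_Q)$, and so
$\tn{\hat V_Q}\le K(1+B_Q)^N$.

We now use the Pauli principle, whose effect on convergence has been known
since \cite{caian} (see also \cite{parisi77}). In a product of $m$ fermion
fields at points of $Q$ only distinct modes contribute. Hence its norm
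$\tn{\cdot}$ is at most
\begin{equation}
2^mm!\sum_{|I|=m}\prod_{\alpha\in I}w_\alpha
\le2^mm!\Big(\sum_{|I|=m}\prod_{\alpha\in I}w_\alpha^{1/N}\Big)^{\!N}
\le K^m(m!)^{1-N}.
\end{equation}
Every term of $(\hat V_Q-\hat U_Q)^n$ has at most $Nn$ fields, of which
$m\ge n$ are fermions. Therefore, for complex $|\hat g|\le1$,
\begin{equation}
\tn{e^{-\hat g(\hat V_Q-\hat U_Q)}}
\le\sum_n\frac{[K(1+B_Q)]^{Nn}}{(n!)^N}\le e^{NK(1+B_Q)} .\label{pauli}
\end{equation}
The exponent is linear in the boson field, whatever the degree of $V-U$ may be.

For the purely bosonic factor take $0\le\hat g\le1$. Then $g'\le1$, and the
lower bound on ${\rm Re}\,U$ gives $|e^{-\hat g\hat U_Q}|\le K$. An $r$th
derivative of this factor is a sum over at most $r!$ partitions, so that
$\|e^{-\hat g\hat U_Q}\|_r\le K^{r+1}r!\,(1+B_Q)^{Nr}$. We also have
$(1+B)^{Nr}\le K^{r+1}(r!)^{N/2}e^{\varepsilon B^2/2}$. Put
$F_Q=e^{-\hat g\hat V_Q}-1$. Leibniz' rule now gives, for $l\ge1$,
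\begin{equation}
\|\partial^{\,l}_{\hat g}F_Q\|_r\le K_lK^r(r!)^{1+N/2}e^{\varepsilon B_Q^2},
\qquad
\|F_Q\|_r\le|\hat g|K^{r+1}(r!)^{1+N/2}e^{\varepsilon B_Q^2},\label{loc}
\end{equation}
where the second bound follows by integrating the first with $l=1$. If $U=0$,
both hold for complex $\hat g$. They also hold if only finitely many modes are
kept, and the omitted tails are small uniformly in $z$. The identities below
may therefore be derived for finitely many modes and extended by dominated
convergence, and each of their terms is continuous in $z$.

Expand $e^{-W(0)}=\jb{\prod_Q(1+F_Q)}$ in products of $F_Q$. Multiply the
covariance between different cubes by parameters $\tau_{QQ'}$ and apply the
forest formula \cite{bk,ar}. This states that a smooth function of the
$\tau_{QQ'}$, taken at $\tau=1$, is a sum over forests on the cubes. In each
term the function is differentiated once for every line of the forest, and the
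parameters of these lines are integrated over $[0,1]$. Every $\tau_{QQ'}$ is
set equal to the smallest parameter on the path from $Q$ to $Q'$, or to zero if
there is no path. The resulting matrix $\tau$, with unit diagonal, is positive
semidefinite.

Since the average factorizes over the trees of a forest, $e^{-W(0)}$ is the sum
of $\prod_i\mathcal A(X_i)$ over all families of disjoint sets $X_i$ of cubes,
where
\begin{equation}
\mathcal A(X)=\sum_{\text{trees }T\text{ on }X}\int d\tau\,
\Big\langle\prod_{QQ'\in T}\mathcal D_{QQ'}\prod_{Q\in X}F_Q\Big\rangle_{\!\tau}.
\end{equation}
Here $\mathcal D_{QQ'}$ is the sum of
$\partial_{Q\alpha}\partial_{Q'\alpha'}$ weighted with the covariance. Let
$r_Q$ be the number of lines of $T$ at $Q$. From Eqs.~(\ref{cov}),
(\ref{gauss}), (\ref{loc}) and the Gram bound we find
\begin{equation}
|\mathcal A(X)|\le\sum_T\prod_{QQ'\in T}e^{-a|Q-Q'|}
\prod_{Q\in X}|\hat g|K^{r_Q+1}(r_Q!)^{1+N/2}.
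\end{equation}

The $r_Q$ neighbors of $Q$ in $T$ are distinct cubes, so their distances from
$Q$ add up to at least $r_Q^{5/4}/K$. Half of the decay rate therefore reduces
$K^{r_Q}(r_Q!)^{1+N/2}$ to a constant. A quarter yields
$e^{-a\,{\rm diam}X/4}$. The last quarter serves to sum over the positions of
the cubes, with the combinatorial factor $n^{n-2}/(n-1)!\le e^n$ for $|X|=n$.
Thus
\begin{equation}
\sum_{X\ni Q}|\mathcal A(X)|\,e^{|X|+a\,{\rm diam}X/4}
\le\sum_{n\ge1}(K|\hat g|)^n\le1\label{kp}
\end{equation}
for $|\hat g|\le2\hat g_0$ and a suitable $\hat g_0$.

We now apply the Koteck\'y-Preiss theorem \cite{kp,uel}. It states that if
$\sum_{X\ni Q}|\mathcal A(X)|e^{|X|}\le1$ for all $Q$, the logarithm of the
above sum is given by its absolutely convergent Mayer series over connected
clusters of sets. Moreover, the moduli of the terms that meet a given cube add
up to at most $1$. With the extra weight in Eq.~(\ref{kp}), those of diameter
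at least $R$ add up to at most $e^{-aR/4}$.

To include derivatives, replace $\hat g$ by $\hat g+\vartheta_0$ and put
$\eta=\sum_i\vartheta_i\eta_i$ with $\|\eta_i\|_{C^c}=1$. Here
$\vartheta_0^{l+1}=\vartheta_i^2=0$, and the $\vartheta_i$ of fermion legs
anticommute. The modes of $\eta_i$ are bounded by $Kw_\alpha$, so each source
merely raises $r$ by one in Eq.~(\ref{loc}), and $(r+n)!\le2^{r+n}r!\,n!$. Give
the $\vartheta$'s sufficiently small norms, depending on $l$ and $n$. For
$|\hat g|\le\hat g_0$ the second bound in Eq.~(\ref{loc}) then holds in the
algebra they generate, with $2\hat g_0$ in place of $|\hat g|$ and with $K$
independent of $l$ and $n$. We fix $\hat g_0$ with this $K$.

The estimate of the Mayer series uses only norms, so it applies unchanged. The
coefficient of $\vartheta_0^l\vartheta_1\cdots\vartheta_n$ comes from clusters
that reach the supports of all the $\eta_i$, and this gives Eq.~(\ref{claim}).
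Each term is independent of $h$ once $h=1$ on its cubes. Hence the limit exists
and is the same for every family of cutoffs equal to $1$ on growing balls.
Rotated and translated families are again of this kind, so the limit is
Euclidean invariant. Continuity in $z$, and analyticity for $U=0$, follow from
uniform convergence. This proves the claim.

In the last step we put $g'=g$. Then $\hat g=g\Lambda^{L-1}\le g^{4/5}$, which
is below $\hat g_0$ for small $g$. Decompose plane waves with a smooth
partition of unity. Eq.~(\ref{claim}) shows that $W_2(k)$ is analytic for
$|{\rm Im}\,k|\le a/8$, with
$\|\partial_{\hat g}^{\,l}W_2(k)\|\le K_l\jb{k}^{2c}$. Since $W_2=0$ at
$\hat g=0$, we have $\|W_2\|\le K\hat g\jb{k}^{2c}$. Shifting the Gaussian
variable in Eq.~(\ref{W}) gives
\begin{equation}
G=G_d-G_dW_2G_d,\qquad \Sigma_r=(1-W_2G_d)^{-1}W_2 .
\end{equation}
The inverse exists because, by Eq.~(\ref{Gd}),
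\begin{equation}
\|W_2\|\,\|G_d\|\le K\hat g\Lambda^{2c}\le Kg\Lambda^{2L}\le Kg^{3/5}.
\label{small}
\end{equation}

Near $k=0$ the propagator $G_d$ is bounded by $K$. Cauchy's estimate then
gives, for all $j\le J$,
\begin{equation}
|\Sigma_{r,j}|\le Kg\Lambda^{L-1},\qquad
|\Sigma_{r,j}-g\Sigma^{(1)}_j-g^2\Sigma^{(2)}_j|
\le K\hat g^3\le Kg^2\Lambda^{-2L},\label{tay}
\end{equation}
where $\Sigma^{(n)}$ is the sum of the proper self-energy diagrams with $n$
vertices and lines $G_d$, tadpoles included. The $\Sigma_{r,j}$ are continuous
on $\mathcal B$. They are also real. Indeed, for a hermitian Lagrangian and real
$z$ the action is invariant under time reflection combined with conjugation,
and the limit $h\to1$ inherits this symmetry.

A diagram in which both external lines meet the same vertex is a polynomial in
$k$ of degree at most $D$. For $j\ge3L$, therefore, $\Sigma^{(1)}_j=0$, and only
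diagrams with one external line at each vertex contribute to $\Sigma^{(2)}_j$.
Their sum is minus the two-point function of $O_\kappa[t]$, formed with two or
more connecting lines $G_d$. By Eq.~(\ref{tad}), the self-contractions in any
term have a product of at most $K\Lambda^{5N+2D}\le K\Lambda^{L-1}$. In
particular $\mu_J(O_\kappa[t])\le K\Lambda^{L-1}$.

Replace the connecting lines by $G^0$ one at a time, keeping $t$ fixed. By
Eq.~(\ref{xb}) and $4N+2D\le L$, the kernel changes by at most
\begin{equation}
K\Lambda^{L-1}\,\Lambda^{-L}\,|x|^{-3L}e^{-a|x|/2}.
\end{equation}
Its moments of order $j\ge3L$ thus change by $O(\Lambda^{-1})$, and the new
kernel is that of Eq.~(\ref{KL}). With Eqs.~(\ref{sign}) and (\ref{tay}) we
obtain, uniformly on $\mathcal B$,
\begin{equation}
-\Sigma_{r,J}=g^2[\mu_J+O(\Lambda^{-1})],\qquad
|\Sigma_{r,j}|\le g^2[\mu_j+O(\Lambda^{-1})]\quad(3L\le j<J),\label{fin}
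\end{equation}
where $\mu_j=\mu_j(O_\kappa[t])$.

Define the map $z\mapsto z'$ by $z'_j=-\Sigma_{r,j}(z)$ for $j<J$ and
$z'_J=\lambda g^2-\Sigma_{r,J}(z)$. For small $g$, Eqs.~(\ref{mu}) and
(\ref{fin}) give
\begin{equation}
c_0g^2\le\tfrac12g^2(\lambda+\mu_J)\le z'_J\le g^2\Lambda^L,\qquad
|z'_j|\le g^2(c_1\mu_J+c_0)\le(2c_1+1)z'_J
\end{equation}
for $3L\le j<J$. For $j<3L$, Eq.~(\ref{tay}) gives $|z'_j|\le g\Lambda^L$. The
map therefore sends $\mathcal B$ continuously into itself. By Brouwer's theorem
it has a fixed point, which solves Eq.~(\ref{rc}). Attaching the external lines
$G_d$ to the $W_n$ gives the connected Green functions, and (i) is proven.

The statements on the propagators in (ii) follow from Eqs.~(\ref{Gd}) and
(\ref{small}) and from $z\to0$. The first-order term of $W_N$ is the $N$-point
vertex of $gV$, and by Eq.~(\ref{claim}) the remainder is
$O(\hat g^2)=O(g^{8/5})$. Finally, if $U=0$, Cauchy's estimate in the disc
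$|\hat g|\le\hat g_0$ bounds the $n$th term of the DS by
$K(\hat g/\hat g_0)^n$, which is (iii). This completes the proof.

The lower bound on $U$ was needed only to define the functional integral.
Derivatives at $\hat g=0$ obey Eq.~(\ref{claim}) without it. Hence for an
unstable interaction such as $\phi^5$ the same argument solves Eq.~(\ref{rc})
with $\Sigma_r$ truncated at any order from the second on. We also note that if
$O_\kappa$ is bilinear, as for both fields of PVI, then
$O_\kappa[t]=O_\kappa$. For $\lambda=0$, Eq.~(\ref{fin}) then gives
$z_J/g^2\to\mu_J(O_\kappa)$, so the scale of the dressing is fixed by the
lowest-order absorptive part of the self-energy.

The result has several limitations. The action obtained is of higher-derivative
type, and its metric is indefinite. A positive spectral function forces a
singularity of at least $|x|^{-2}$ in a scalar propagator and $|x|^{-3}$ in a
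Dirac propagator \cite{lehmann}, whereas our $G(x)$ is bounded. The same
obstruction applies to every scheme whose propagators are less singular than
the free ones, including that of \cite{wyy}. The additional poles of $G_d$
recede to infinity as $g\to0$, but we make no claim about a unitary $S$ matrix.
The theory depends on the integer $\nu$, and we have not proven that the fixed
point is unique. The condition on $\nu$ has not been optimized. It gives
$\nu\ge582$ for PVI, where the minimal choice $\nu=2$ has been treated only at
one loop and for massless pions. We have not estimated $g_0$, and the general
result does not cover massless fields or gauge fields.

Within these limits, we conclude that the DS achieves more than
renormalizability by power counting. Finitely many conditions on the
self-energies are met by finite counterterms of the right sign, and these keep
the theory weakly coupled at all Euclidean momenta. The theory then exists
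beyond perturbation theory. For PVI, for four-fermion interactions and for all
other interactions of our class with fermions at every vertex, it is the sum of
its dressed series.

\begin{thebibliography}{99}
\bibitem{weinberg} S. Weinberg, \emph{The Quantum Theory of Fields}, Vol.~I
(Cambridge University Press, 1995).
\bibitem{wyy} S. S. Wu, H. B. Yao and Y. J. Yao, \emph{Extension of
Renormalizability}, arXiv:hep-ph/0611187.
\bibitem{pu} A. Pais and G. E. Uhlenbeck, Phys. Rev. \textbf{79}, 145 (1950).
\bibitem{lw} T. D. Lee and G. C. Wick, Nucl. Phys. B \textbf{9}, 209 (1969).
\bibitem{abe} Y. Abe, T. Inami, K. Izumi and S. Kawai, arXiv:2611.27021.
\bibitem{parisi} G. Parisi, Nucl. Phys. B \textbf{100}, 368 (1975).
\bibitem{gk} K. Gawedzki and A. Kupiainen, Phys. Rev. Lett. \textbf{55}, 363
(1985).
\bibitem{calan} C. de Calan, P. A. Faria da Veiga, J. Magnen and
R. S\'en\'eor, Phys. Rev. Lett. \textbf{66}, 3233 (1991).
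\bibitem{cl} C. Cresswell-Hogg and D. F. Litim, arXiv:2603.19357.
\bibitem{cc} F. Calisto and C. Cheung, arXiv:2606.26450.
\bibitem{wagner} F. Wagner, arXiv:2611.07026.
\bibitem{lee} T. D. Lee, Phys. Rev. \textbf{128}, 899 (1962).
\bibitem{af} B. A. Arbuzov and A. T. Filippov, Sov. Phys. JETP \textbf{22},
688 (1966).
\bibitem{rw} C. D. Roberts and A. G. Williams, Prog. Part. Nucl. Phys.
\textbf{33}, 477 (1994).
\bibitem{lehmann} H. Lehmann, Nuovo Cimento \textbf{11}, 342 (1954).
\bibitem{riv} V. Rivasseau, \emph{From Perturbative to Constructive
Renormalization} (Princeton University Press, 1991).
\bibitem{caian} E. R. Caianiello, Nuovo Cimento \textbf{3}, 223 (1956).
\bibitem{parisi77} G. Parisi, Phys. Lett. B \textbf{66}, 382 (1977).
\bibitem{bk} D. C. Brydges and T. Kennedy, J. Stat. Phys. \textbf{48}, 19
(1987).
\bibitem{ar} A. Abdesselam and V. Rivasseau, in \emph{Constructive Physics},
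Lecture Notes in Physics \textbf{446} (Springer, 1995), arXiv:hep-th/9409094.
\bibitem{kp} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491
(1986).
\bibitem{uel} D. Ueltschi, Moscow Math. J. \textbf{4}, 511 (2004).
\end{thebibliography}
\end{document}
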